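# Chapoton's two-parameter tree series at all orders and all roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton proved that the first Taylor coefficient of his two-parameter tree series at $x=-1/q$ is the series $\overline\Omega_q$. We express every Taylor coefficient through $\overline\Omega_q$ and study its poles. For a tree $T$, the $k$-th coefficient has a pole of order at most $\min(k,\nu_d(T))$ at a primitive $d$-th root of unity, where $\nu_d(T)$ is the largest number of disjoint $d$-vertex subtrees. The resulting bound $\nu_d(T)$ on the full denominator is exact for all trees if and only if $d=2$. We extend the bound to lattice polytopes. We also prove, in stronger forms, the two remaining conjectures of Chapoton's paper.

## 1. Introduction

### Notation

Trees are finite and rooted. A *subtree* is a nonempty connected set of vertices, rooted at its vertex nearest to the root. A *root subtree* is one containing the root. Let $h_v$ be the number of descendants of $v$, including $v$, and put $T!=\prod_v h_v$. The tree $B_+(H)$ is obtained by grafting the forest $H$ on a new root, and $L_n=B_+^n(\emptyset)$ is the path with $n$ vertices. Put $[n]=[n]_q=(q^n-1)/(q-1)$, and let $\Phi_d$ be the $d$-th cyclotomic polynomial.

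For a forest $T$ and $N\ge0$, let
$$F_T(N)=F_T(N;q)=\sum_c q^{\sum_v c(v)},$$
summed over the colourings $c:T\to\{0,\dots,N-1\}$ that weakly decrease away from the roots.

By [1, Théorème 3.2], the coefficient of a tree $T$ in Chapoton's series is the polynomial in $\mathbb Q(q)[x]$ with value $F_T(n+1)$ at $x=[n]$. We write it in the variable $s=1+qx$:
$$P_T(s)=\sum_{k\ge1}\omega_{T,k}\,s^k,\qquad P_T([N])=F_T(N).$$
For a forest, $P_T$ is the product over its components.

The *denominator* of a polynomial over $\mathbb Q(q)$ is the monic least common denominator of its coefficients. Its *pole order* at a point is the order of vanishing of that denominator. Let $\mu_d(T)$ be the exponent of $\Phi_d$ in the denominator of $P_T$.

### Previous results

The main theorem of [1], Théorème 3.7, states that
$$\omega_T:=\omega_{T,1}=\overline\Omega_{q,T}=(-q)^{1-|T|}\,\Omega_{1/q,T}. \tag{1}$$
Here $\Omega_q$ is the $q$-analogue, introduced in [2], of the classical series $\Omega=\Omega_1$. Menous, Novelli and Thibon [7] rederived results of [1] using noncommutative symmetric functions. The best results on denominators that I know are the following.

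- The denominator of $P_T$ divides $[1][2]\cdots[n]$, where $n=|T|$. Thus $\mu_d(T)\le\lfloor n/d\rfloor$. This follows from Stanley's theory of $P$-partitions; see [3, §4].
- The poles of $\omega_T$ are simple [2]. Chapoton extended this to the analogous value for lattice polytopes without interior lattice points [3, §5.1].
- For the $q$-Ehrhart polynomial of a lattice polytope, Beck and Kunze [5, Theorem 3] locate the possible poles in terms of the edges. Their theorem does not give multiplicities.

The paper [1] contains three conjectures. Kim and Song [6] proved the one on Newton polygons. I know of no previous proof of Conjecture 2.4 (denominators of corollas) or Conjecture 5.2 (cyclotomic divisibility in $\Omega_q$).

### New results

Let $\nu_d(T)$ be the largest number of disjoint subtrees of $T$ with $d$ vertices each. In particular, $\nu_2(T)$ is the matching number.

Let $\Pi(T)$ be the set of partitions of $T$ into subtrees. For $\pi\in\Pi(T)$, contracting the blocks gives a tree $T/\pi$. Write $C\succeq B$ if the block $C$ equals $B$ or descends from $B$ in $T/\pi$.

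**Theorem A.** *Let $T$ be a tree and $k\ge1$.*

**(a)** *With the inner sum taken over positive integers $(a_B)_{B\in\pi}$ of total $k$,*
$$\omega_{T,k}=\sum_{\pi\in\Pi(T)}(q-1)^{k-|\pi|}\sum_{(a_B)}\ \prod_{B\in\pi}\binom{|B|-1}{a_B-1}\frac{\overline\Omega_{q,B}}{\sum_{C\succeq B}a_C}.$$

**(b)** *The denominator of $\omega_{T,k}$ divides*
$$\prod_{d\ge2}\Phi_d^{\min(k,\nu_d(T))}.$$
*In particular, $\mu_d(T)\le\nu_d(T)$.*

**(c)** *Let $\zeta$ be a root of unity of order $d\ge2$, and put $\rho_T=\lim_{q\to\zeta}[d]\,\overline\Omega_{q,T}$. Then*
$$\rho_T=\sum_{\pi\in\Pi(T)}\Omega_{T/\pi}\prod_{B\in\pi}F_B(d;\zeta),\qquad
\lim_{q\to\zeta}[d]^k\omega_{T,k}=\sum_{\substack{\pi\in\Pi(T)\\|\pi|=k}}\frac{\prod_{B\in\pi}\rho_B}{(T/\pi)!}.$$

Part (a) extends (1) to all orders and is deduced from it. Part (b) strengthens both known bounds for trees. The next theorem describes how sharp it is.

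**Theorem B.**

**(a)** *For every tree, $\mu_2(T)=\nu_2(T)$. That is, the pole order of $P_T$ at $q=-1$ is the matching number of $T$.*

**(b)** *If $d\ge2$ and $1\le k\le d\,\nu_d(T)$, there is a root subtree $I$ for which the exponent of $\Phi_d$ in the denominator of $\omega_{I,k}$ is exactly $\min(k,\nu_d(T))$. Hence the least common denominator of the $P_I$, over all root subtrees $I$, is exactly $\prod_{d\ge2}\Phi_d^{\nu_d(T)}$.*

**(c)** *Let $T=B_+^m(H)$, where $m\ge1$ and $H$ consists of $r$ isolated vertices. Then $\mu_d(T)=\nu_d(T)$ for all $d\ge2$. In particular, the corolla with $r$ leaves has denominator $\Phi_2\cdots\Phi_{r+1}$, which proves Conjecture 2.4 of [1].*

**(d)** *For every $d\ge3$, the difference $\nu_d(T)-\mu_d(T)$ is unbounded over all trees.*

I do not obtain an exact formula for $\mu_d(T)$ for general $T$ and $d\ge3$. Part (d) shows that the natural candidate fails.

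Define the Bernoulli numbers $b_k$ by $z/(1-e^{-z})=\sum_k b_kz^k/k!$.

**Theorem C.** *Let $\zeta$ have order $d\ge2$, and let $k\ge1$. For $1\le i\le k$, let $T_i=B_+(L_{d-1},G_i)$, where $G_i$ is a possibly empty forest whose components have fewer than $d$ vertices. Put $T=B_+(T_1,\dots,T_k)$. Then $\overline\Omega_{q,T}$ is regular at $\zeta$, and*
$$\overline\Omega_{\zeta,T}=b_k\Big(k+1-\sum_{i=1}^kF_{B_+(G_i)}(d;\zeta)\Big).$$

For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, put $T_\lambda=B_+(L_{\lambda_1},\dots,L_{\lambda_m})$. Let $T_\lambda^k$ be the forest of $k$ copies of $T_\lambda$.

**Corollary (Conjecture 5.2 of [1] and its converse).** *For $k\ge2$, the numerator of $\Omega_{q,B_+(T_\lambda^k)}$ is divisible by $\Phi_{1+\max\lambda}$ if and only if $k$ is odd.*

Finally, let $Q\subset\mathbb R^n$ be a lattice polytope. Let $\ell$ be an integral linear form that is nonnegative on $Q$ and nonconstant on each edge. Chapoton's $q$-Ehrhart polynomial $E\in\mathbb Q(q)[x]$ is defined in [3] by
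$$E([N])=\sum_{m\in NQ\cap\mathbb Z^n}q^{\ell(m)}\qquad(N\ge0).$$
Let $\nu_d(Q,\ell)$ be the largest dimension of a face such that $d\mid\ell(m)$ for every integer vector $m$ parallel to that face.

**Theorem D.** *Let $d\ge2$, $k\ge0$ and $r\in\mathbb Z$. The $k$-th Taylor coefficient of $E$ at $x=[r]$ has pole order at most $\min(k,\nu_d(Q,\ell))$ at each primitive $d$-th root of unity.*

The case $k=1$, $r=-1$ contains Chapoton's simple-pole theorem. The case $\nu_d(Q,\ell)=0$ is the edge criterion of Beck and Kunze for the poles of $E$.

## 2. Basic identities and proof of Theorem A(a)

Put $t=1+(q-1)s$ and $f_T(t)=P_T(s)$, so that $f_T(q^N)=F_T(N)$. Away from $q=0,1$, the pole order of a polynomial is the same in each of the variables $x,s,t$.

Let $T=B_+(H)$. Fixing the colour of the root gives
$$F_T(N)=\sum_{r=1}^Nq^{r-1}F_H(r),\qquad f_T(t)-f_T(t/q)=(t/q)f_H(t). \tag{2}$$
Summing geometric series, we obtain
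$$f_H(t)=\sum_{m\ge1}c_mt^{m-1}\quad\Longrightarrow\quad f_T(t)=\sum_{m\ge1}c_m\frac{q^{m-1}}{q^m-1}(t^m-1). \tag{3}$$
By induction, all poles of $f_T$ are roots of unity, its degree is $|T|$, and its leading coefficient is
$$\alpha_T=\prod_{v\in T}\frac{q^{h_v-1}}{q^{h_v}-1}. \tag{4}$$

In a colouring with $a+b$ colours, the vertices of colour at least $a$ form a set $I$ that is empty or a root subtree. Thus
$$F_T(a+b)=\sum_I q^{a|I|}F_I(b)F_{T\setminus I}(a). \tag{5}$$

For a forest $S$, let $O_S(M)$ be the polynomial counting its strictly decreasing colourings with $M$ colours. If $\zeta$ has order $d$, then every forest $T$ satisfies
$$F_T(dM;\zeta)=\sum_{\pi\in\Pi(T)}O_{T/\pi}(M)\prod_{B\in\pi}F_B(d;\zeta). \tag{6}$$
To see this, write a colouring as $c=dc'+c''$ with $0\le c''<d$. Let $\pi$ consist of the connected components of the level sets of $c'$. Then $c'$ is a strictly decreasing colouring of $T/\pi$. The only condition on $c''$ is that it weakly decreases within each block, and the weight is $\zeta^{\sum c''(v)}$.

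**Proof of Theorem A(a).** Identity (5) holds for all $a,b\ge0$, so it gives the polynomial identity
$$f_T(tu)=\sum_I t^{|I|}f_I(u)f_{T\setminus I}(t).$$
Differentiate at $u=1$ and use $\omega_I=(q-1)f_I'(1)$. The result is
$$P_T'(s)=\sum_{I\ne\emptyset}\omega_I\,(1+(q-1)s)^{|I|-1}P_{T\setminus I}(s).$$
Comparing coefficients of $s^{k-1}$ gives
$$\omega_{T,k}=\frac1k\sum_{I\ne\emptyset}\sum_{a\ge1}\binom{|I|-1}{a-1}(q-1)^{a-1}\omega_I\cdot\operatorname{coeff}_{s^{k-a}}P_{T\setminus I}.$$
Apply induction to the components of $T\setminus I$, and take $I$ as the root block, with $a_I=a$. Since $\sum_{C\succeq I}a_C=k$, the formula follows from (1). ∎

This is a tree version of the calculus of noncommutative power sums in [8]. The sums over $\Pi(T)$ have the form of the substitution law for tree series [14].

## 3. Upper bounds for poles

The first lemma extends the interpolation argument of [3, §5.1]. It uses the $q$-binomial basis, as in [4, 11].

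**Lemma 1.** *Let $f\in\mathbb Q(q)[t]$ satisfy $f(q^N)\in\mathbb Z[q,q^{-1}]$ for all $N\ge0$. Let $\zeta$ have order $d\ge1$.*

1. *For $r\in\mathbb Z$, the coefficient of $y^k$ in $f(q^r+y)$ has pole order at most $k$ at $\zeta$.*
2. *If $f$ has pole order at most $\nu$ at $\zeta$, then $f^*(t)=\big((q^d-1)^\nu f(t)\big)\big|_{q=\zeta}$ is divisible by $(t^d-1)^\nu$.*

*Proof.* Put
$$g_j(t)=\prod_{i=0}^{j-1}\frac{t-q^i}{q^j-q^i}.$$
The values $g_j(q^N)$ are the Gaussian binomial coefficients, which form a unitriangular matrix over $\mathbb Z[q]$. Hence $f$ is a $\mathbb Z[q,q^{-1}]$-linear combination of the $g_j$. It suffices to prove the first assertion for $g_j$.

The product $\prod_{i<j}(q^j-q^i)$ vanishes at $\zeta$ to order $\lfloor j/d\rfloor$. At least $\lfloor j/d\rfloor$ of the differences $q^r-q^i$, for $0\le i<j$, vanish at $\zeta$. Each term of the coefficient of $y^k$ in $\prod_{i<j}(y+q^r-q^i)$ omits only $k$ of these differences. This proves the first assertion.

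It follows that the Taylor coefficients of $f^*$ of orders $k<\nu$ vanish at every $t=\zeta^r$. This is the second assertion. ∎

For a pointed rational cone $K$, let $\sigma_K(z)$ be the rational function $\sum_{m\in K\cap\mathbb Z^n}z^m$. Triangulating $K$ without new rays writes $\sigma_K$ as a sum of fractions. Each denominator has at most $\dim K$ factors $1-z^g$, with $g$ on an extreme ray.

If $\ell$ is nonzero on each extreme ray, the substitution $z^m\mapsto q^{\ell(m)}$ therefore defines a rational function $\sigma_K^\ell(q)$. Its pole order at any root of unity is at most $\dim K$.

**Lemma 2.** *Under this hypothesis, the pole order of $\sigma_K^\ell$ at a root of unity $\zeta$ of order $d$ is at most the largest dimension of a face $C$ of $K$ with $\ell(C\cap\mathbb Z^n)\subset d\mathbb Z$.*

The bound is analogous to McMullen's bound on periods of Ehrhart coefficients [9]. The proof uses prime filtrations, a standard tool for Hilbert series; compare [10].

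*Proof.* Use induction on $\dim K$. If $\ell(K\cap\mathbb Z^n)\subset d\mathbb Z$, the bound $\dim K$ was just noted. Otherwise choose $m\in K\cap\mathbb Z^n$ with $d\nmid\ell(m)$.

The ring $R=\mathbb Q[K\cap\mathbb Z^n]$ is Noetherian. Its monomial prime ideals are the ideals $\mathfrak p_C$ spanned by the monomials outside a face $C$ [12, Chapter 7].

Start with $J_0=(z^m)$. While $J_i\ne R$, choose a monomial $z^{m_i}\notin J_i$ for which the ideal $(J_i:z^{m_i})$ is maximal among such choices, and put $J_{i+1}=J_i+(z^{m_i})$. By maximality, $(J_i:z^{m_i})$ is a monomial prime ideal $\mathfrak p_{C_i}$. It contains $z^m$, so $C_i\ne K$. The process stops because $R$ is Noetherian.

The exponents of the monomials in $J_{i+1}\setminus J_i$ form the set $m_i+(C_i\cap\mathbb Z^n)$. Hence
$$(1-q^{\ell(m)})\,\sigma_K^\ell(q)=\sum_iq^{\ell(m_i)}\sigma_{C_i}^\ell(q).$$
The factor on the left is nonzero at $\zeta$. Apply induction to the proper faces $C_i$. ∎

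**Proof of Theorem D.** The bound $k$ is Lemma 1 in the variable $1+(q-1)x$.

Let $K_v$ be the cone spanned by the edge directions at a vertex $v$ of $Q$. Brion's theorem gives [5, Theorem 2]
$$E(x)=\sum_v\sigma_{K_v}^\ell(q)\,(1+(q-1)x)^{\ell(v)}.$$
A face $C$ of $K_v$ corresponds to a face of $Q$ of the same dimension. The set $C\cap\mathbb Z^n$ generates the lattice of integer vectors parallel to that face. Lemma 2 now gives the bound $\nu_d(Q,\ell)$. ∎

**Proof of Theorem A(b).** Take
$$Q=\{y\in[0,1]^T:\ y_u\ge y_v\text{ whenever $v$ is a child of $u$}\},\qquad \ell(y)=\sum_vy_v.$$
Consider a face of $Q$, and join a parent $u$ to a child $v$ when $y_u=y_v$ throughout the face. The direction space of the face has as a basis the indicator vectors of those components that are not fixed at $0$ or $1$. These components are disjoint subtrees.

In particular, $\ell$ is nonconstant on each edge of $Q$, and $E(x)=P_T(1+qx)$. For a face counted by $\nu_d(Q,\ell)$, each of these subtrees has size divisible by $d$, so it contains a $d$-vertex subtree. Hence $\nu_d(Q,\ell)\le\nu_d(T)$.

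Theorem D with $r=-1$ gives the required bound for $d\ge2$. There is no pole at $q=1$, by Lemma 1 and the identity $\omega_{T,k}=(q-1)^kf_T^{(k)}(1)/k!$. By (3), there are no other poles. ∎

**Proof of Theorem A(c).** As $q\to\zeta$, the ratio $[dM]/[d]$ tends to $M$. By part (b),
$$F_T(dM;\zeta)=\sum_{k\ge1}\Big(\lim_{q\to\zeta}[d]^k\omega_{T,k}\Big)M^k.$$
Thus $\rho_T$ is the coefficient of $M$ in (6).

Stanley's reciprocity for order polynomials says that $O_S(M)=(-1)^{|S|}P_S(-M)|_{q=1}$; for trees this is also [1, Théorème 3.3] at $q=1$. By (1), the coefficient of $M$ in $O_S(M)$ is $\Omega_S$ for every tree $S$. This proves the first formula.

For the second, multiply part (a) by $[d]^k$ and let $q\to\zeta$. Each $\omega_B$ has at most a simple pole, so only partitions with $|\pi|=k$ contribute. For these, all $a_B$ equal $1$. ∎

## 4. Proof of Theorem B

Throughout this section, $\zeta$ has order $d$, and $e(T)=\#\{v:d\mid h_v\}$. By (4), the leading coefficient $\alpha_T$ has pole order exactly $e(T)$ at $\zeta$.

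### (a) The pole at $q=-1$

Put $\mu=\mu_2(T)$ and write $f_T(t)=\sum_jc_j(q)t^j$. The number $F_T(N;-1)$ is the constant term in $\varepsilon$ of
$$\sum_jc_j(-e^\varepsilon)(-1)^{Nj}e^{Nj\varepsilon}.$$
Each $c_j(-e^\varepsilon)$ has a pole of order at most $\mu$ at $\varepsilon=0$. Therefore
$$F_T(N;-1)=O(N^\mu)\qquad(N\to\infty). \tag{7}$$

Put $\tau_S=F_S(2;-1)$. By (2), $\tau_{B_+(S_1,\dots,S_m)}=1-\prod_i\tau_{S_i}$. Hence $\tau_S\in\{0,1\}$, as observed in [1, §3.4]. A single vertex has $\tau=0$, and a corolla with at least one edge has $\tau=1$.

Equations (5) and (6) give
$$F_T(2M+1;-1)=\sum_I\ \sum_{\pi\in\Pi(T\setminus I)}O_{(T\setminus I)/\pi}(M)\prod_{B\in\pi}\tau_B. \tag{8}$$
Every term is nonnegative.

Working from the leaves towards the root, mark a vertex if and only if it has an unmarked child. Every edge has a marked endpoint, so the number $r$ of marked vertices is at least $\nu_2(T)$.

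Each marked vertex, together with its unmarked children, forms a corolla with $\tau=1$. These $r$ corollas partition $T$ if the root is marked. Otherwise they partition $T$ minus its root. The corresponding term of (8) is at least $\binom Mr$, since any $r$ distinct colours can be arranged to decrease strictly on a forest with $r$ vertices.

By (7), $\mu\ge r\ge\nu_2(T)$. Theorem A(b) gives the reverse inequality. ∎

### (b) Root subtrees

Put $r=\min(k,\nu_d(T))$, so that $1\le r\le k\le dr$. Choose $r$ disjoint $d$-vertex subtrees that minimize the total distance from their vertices to the root.

Their union $I$ is a root subtree. Otherwise the root of one chosen subtree has a parent outside $I$. Adding that parent to the subtree and deleting one of its deepest vertices would decrease the total distance.

Computed within $I$, the number $h_v$ is divisible by $d$ at the root of each chosen subtree. Since $|I|=dr$,
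$$r\le e(I)\le\mu_d(I)\le\nu_d(I)=r.$$
The polynomial $f_I$ has degree $dr$. Lemma 1(2) therefore gives
$$\big((q^d-1)^rf_I(t)\big)\big|_{q=\zeta}=c\,(t^d-1)^r,\qquad c\ne0.$$
The coefficient of $y^k$ in $((1+y)^d-1)^r$ is positive for $r\le k\le dr$. So $\omega_{I,k}$ has pole order exactly $r$.

The last assertion follows from Theorem A(b), because $\nu_d(I)\le\nu_d(T)$ for every root subtree $I$. ∎

### (c) Corollas on a stem

Put $\nu=\nu_d(T)$. We may assume $\nu\ge1$. Clearly $d\nu\le m+r$.

Among $\nu$ disjoint $d$-vertex subtrees, each meets the $m$-vertex stem $T\setminus H$, and at most one meets $H$. Hence $(\nu-1)d+1\le m$. The numbers $d,2d,\dots,\nu d$ therefore lie in an interval $\{j+1,\dots,j+m\}$ with $0\le j\le r$.

We have $f_H=(t-1)^r/(q-1)^r$. By (3), the coefficient of $t^{j+m}$ in $f_T$ is
$$\frac{(-1)^{r-j}}{(q-1)^r}\binom rj\prod_{i=j+1}^{j+m}\frac{q^{i-1}}{q^i-1}.$$
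Its pole order at $\zeta$ is at least $\nu$, so $\mu_d(T)=\nu$.

For $m=1$, we have $\nu_d(T)=1$ when $2\le d\le r+1$, and $\nu_d(T)=0$ for larger $d$. ∎

### (d) Cancellation for every $d\ge3$

Put $p=1/q$. For a tree $T$ with $n$ vertices, let $\beta_T$ be the coefficient of $t^{n-1}$ in $f_T$, and set
$$\theta_T=-\frac{\beta_T}{[n]_p\,\alpha_T}.$$
A single vertex has $\theta=1$. Let $T=B_+(T_1,\dots,T_m)$ with $n\ge2$, and put $n_i=|T_i|$. Equation (3) gives
$$\frac{\beta_T}{\alpha_T}=\frac{[n]_p}{[n-1]_p}\sum_i\frac{\beta_{T_i}}{\alpha_{T_i}},
\qquad\text{that is,}\qquad
\theta_T=\sum_i\frac{[n_i]_p}{[n-1]_p}\,\theta_{T_i}. \tag{9}$$
In particular, $\theta_{B_+(S)}=\theta_S$ for every tree $S$.

**Step 1: realizing powers of a nonreal number.** Put $w=2/(1+\zeta^{-1})$. Let $U_0$ be a single vertex, and define
$$U_{j+1}=B_+^{d-1}(U_j,U_j),\qquad V_j=B_+^{d-1}(U_j).$$
By induction,
$$|U_j|=d(2^j-1)+1,\qquad e(U_j)=2^j-1,\qquad \theta_{U_j}(\zeta)=w^j.$$
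Indeed, the new vertices of $U_{j+1}$ have $h_v\equiv3,4,\dots,d+1\pmod d$. Exactly one of these residues is zero, because $d\ge3$. Also, (9) gives $\theta_{U_{j+1}}=2\theta_{U_j}/(1+p^{|U_j|})$.

It follows that
$$|V_j|=d\,2^j,\qquad e(V_j)=2^j,\qquad\theta_{V_j}(\zeta)=w^j.$$

**Step 2: a tree with $\theta(\zeta)=0$.** Since $d\ge3$, no conjugate of $w$ is real. Its monic minimal polynomial $g(X)\in\mathbb Q[X]$ is therefore positive on $\mathbb R$.

Pólya's theorem [13, §2.24] says that if a real polynomial $g$ is positive on $[0,\infty)$, then $(1+X)^Ag(X)$ has positive coefficients for large $A$. Hence there are positive integers $c_0,\dots,c_J$ with $\sum_jc_jw^j=0$.

Form $W$ by grafting $c_j2^{J-j}$ copies of $V_j$, for each $j$, on a common root. Then $|W|=d\,e(W)+1$. Since $[da]_p/[db]_p\to a/b$ as $q\to\zeta$, equation (9) gives
$$\theta_W(\zeta)=\frac{\sum_jc_jw^j}{\sum_jc_j}=0.$$

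**Step 3: a missing pole.** Let $T=B_+(W,\dots,W)$ with $d$ copies of $W$, and put $\nu=|W|$. Then $|T|=d\nu+1$ and $e(T)=\nu-1$.

We claim that $\nu_d(T)=\nu$. In each copy of $W$, cut the edge from $v$ to its parent whenever $d\mid h_v$. The component rooted at such a vertex $v$ has size a positive multiple of $d$. This gives $d\,e(W)=\nu-1$ disjoint $d$-vertex subtrees that avoid the roots of the copies of $W$. The root of $T$ and $d-1$ of its children give one more. There is no room for another.

By (9),
$$\theta_T=\frac{d\,[\nu]_p\,\theta_W}{[d\nu]_p}.$$
This is regular at $\zeta$, because $\theta_W$ vanishes there and $[d\nu]_p$ has a simple zero. Hence both $\alpha_T$ and $\beta_T$ have pole order at most $\nu-1$.

By Theorem A(b), the polynomial $\big((q^d-1)^\nu f_T\big)|_{q=\zeta}$ is defined. We have just shown that its degree is less than $d\nu$. It is divisible by $(t^d-1)^\nu$ by Lemma 1(2), so it is zero. Thus $\mu_d(T)=\nu-1$.

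Finally, graft $m$ copies of $T$ on a new root. The resulting tree has $\nu_d\ge m\nu$, while (3) gives $\mu_d\le m(\nu-1)+1$. The difference is at least $m-1$. ∎

## 5. Proof of Theorem C and its corollary

Put $q=\zeta e^\varepsilon$, and let $M$ be an indeterminate. For $f\in\mathbb Q(q)[t]$ and $0\le j<d$, define
$$f\langle j\rangle=f(q^{-j}e^{dM\varepsilon})\in\mathbb C[M]((\varepsilon)).$$
For a positive integer $M$, this specializes to $f(q^{dM-j})$.

Let $\mathcal B$ be the linear map $M^i\mapsto b_i$, applied to each coefficient in $\varepsilon$. Thus $\mathcal B(e^{Mz})=z/(1-e^{-z})$.

**Step 1: a formula for $\omega_T$ near $\zeta$.** For any tree $T=B_+(H)$,
$$\omega_T=\frac{q-1}{d\varepsilon}\,\mathcal B\Big(\sum_{j=0}^{d-1}\zeta^{-j-1}X_j\Big),\qquad X_j=e^{(dM-j-1)\varepsilon}f_H\langle j\rangle. \tag{10}$$
By (3), both sides are linear in $f_H$. For $f_H=t^{m-1}$, the right side equals
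$$\frac{q-1}{d\varepsilon}\cdot q^{-1}\sum_{j=0}^{d-1}q^{-jm}\cdot\frac{dm\varepsilon}{1-q^{-dm}}=(q-1)\frac{m\,q^{m-1}}{q^m-1}.$$
This agrees with $(q-1)f_T'(1)$ computed from (3), which proves (10).

**Step 2: the factors $f_{T_i}\langle j\rangle$.** Write $L=L_{d-1}$. The Gaussian binomial formula for paths [1, Proposition 2.5] reads
$$f_L(t)=\prod_{a=0}^{d-2}\frac{1-q^at}{1-q^{a+1}}. \tag{11}$$
By (3), the polynomials $f_L$ and $f_{G_i}$ are regular at $\zeta$. Hence $F_L(r;\zeta)$ and $F_{G_i}(r;\zeta)$ depend only on $r$ modulo $d$. Both equal $1$ when $r\equiv1$, and (11) shows that $F_L(r;\zeta)=0$ otherwise.

By (2), $F_{T_i}(N;\zeta)=\lceil N/d\rceil$. So for every positive integer $M$, the series $f_{T_i}\langle j\rangle$ has no negative powers of $\varepsilon$ and has constant term $M$. Its coefficients are polynomials in $M$, so
$$f_{T_i}\langle j\rangle=M+O(\varepsilon)\qquad(0\le j\le d-1). \tag{12}$$

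Now let $0\le j\le d-2$. In $f_L\langle j\rangle$, the numerator factor with $a=j$ is $1-e^{dM\varepsilon}$. At $\varepsilon=0$, the other numerator factors are the numbers $1-\zeta^r$, with $r$ running over all nonzero residues except $-j-1$. Therefore
$$f_L\langle j\rangle=\frac{-dM\varepsilon}{1-\zeta^{-j-1}}+O(\varepsilon^2).$$
Put $\gamma_{ij}=F_{G_i}(d-j;\zeta)$, the constant term of $f_{G_i}\langle j\rangle$. The difference equation in (2) gives
$$f_{T_i}\langle j\rangle-f_{T_i}\langle j+1\rangle=\frac{dM\gamma_{ij}}{1-\zeta^{j+1}}\,\varepsilon+O(\varepsilon^2). \tag{13}$$

**Step 3: summation by parts.** In (10), take $H$ to be the forest $T_1,\dots,T_k$. Equations (12) and (13) give, for $0\le j\le d-2$,
$$X_j-X_{j+1}=\varepsilon M^k\Big(1+\frac{d\sum_i\gamma_{ij}}{1-\zeta^{j+1}}\Big)+O(\varepsilon^2).$$
The partial sum $\sum_{a=0}^j\zeta^{-a-1}$ equals $(1-\zeta^{-j-1})/(\zeta-1)$, which vanishes for $j=d-1$. Using $\sum_{j=0}^{d-2}(1-\zeta^{-j-1})=d$, we obtain
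$$\begin{aligned}
\sum_{j=0}^{d-1}\zeta^{-j-1}X_j&=\sum_{j=0}^{d-2}\frac{1-\zeta^{-j-1}}{\zeta-1}(X_j-X_{j+1})\\
&=\frac{d\varepsilon M^k}{\zeta-1}\Big(1-\sum_{i=1}^k\sum_{j=0}^{d-2}\zeta^{-j-1}\gamma_{ij}\Big)+O(\varepsilon^2).
\end{aligned}$$
By (2),
$$\sum_{j=0}^{d-2}\zeta^{-j-1}\gamma_{ij}=\sum_{r=2}^d\zeta^{r-1}F_{G_i}(r;\zeta)=F_{B_+(G_i)}(d;\zeta)-1.$$
Substituting in (10) yields
$$\omega_T=b_k\Big(k+1-\sum_{i=1}^kF_{B_+(G_i)}(d;\zeta)\Big)+O(\varepsilon).$$
Together with (1), this proves Theorem C. ∎

**Proof of the corollary.** For the empty partition, with $\max\lambda=0$, the tree is a corolla. Its coefficient at $q=1$ is $b_k$, and the statement is classical; see [1, §5.2].

Otherwise put $d=1+\max\lambda\ge2$. Then $T_\lambda=B_+(L_{d-1},G)$, where the components of $G$ have fewer than $d$ vertices. For each primitive $d$-th root of unity $\zeta$, Theorem C gives
$$\overline\Omega_{\zeta,B_+(T_\lambda^k)}=b_k\,(k+1-k\xi),\qquad \xi=F_{B_+(G)}(d;\zeta)\in\mathbb Z[\zeta].$$
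The second factor is nonzero, since $(k+1)/k$ is not an algebraic integer for $k\ge2$. For $k\ge2$, the number $b_k$ vanishes exactly when $k$ is odd. By (1), the same criterion holds for $\Omega_q$. ∎

## References

Statement numbers for [1], [3] and [5] refer to the arXiv versions.

1. F. Chapoton, *Sur une série en arbres à deux paramètres*, Sém. Lothar. Combin. 70 (2013), B70a; arXiv:1301.1843.
2. F. Chapoton, *A rooted-trees q-series lifting a one-parameter family of Lie idempotents*, Algebra Number Theory 3 (2009); arXiv:0807.1830.
3. F. Chapoton, *q-analogues of Ehrhart polynomials*, Proc. Edinb. Math. Soc. 59 (2016), 339–358; arXiv:1301.1844.
4. F. Chapoton and D. Essouabri, *q-Ehrhart polynomials of Gorenstein polytopes, Bernoulli umbra and related Dirichlet series*, arXiv:1408.1329.
5. M. Beck and T. Kunze, *A closer look at Chapoton's q-Ehrhart polynomials*, arXiv:2505.22900, version of May 2026.
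6. J. S. Kim and U-K. Song, *Proof of Chapoton's conjecture on Newton polygons of q-Ehrhart polynomials*, Electron. J. Combin. 25 (2018), P2.51.
7. F. Menous, J.-C. Novelli and J.-Y. Thibon, *Tree expansions of some Lie idempotents*, Algebr. Comb. 7 (2024); arXiv:2307.03001.
8. D. Krob, B. Leclerc and J.-Y. Thibon, *Noncommutative symmetric functions II: transformations of alphabets*, Internat. J. Algebra Comput. 7 (1997).
9. P. McMullen, *Lattice invariant valuations on rational polytopes*, Arch. Math. 31 (1978).
10. W. Bruns and B. Ichim, *On the coefficients of Hilbert quasipolynomials*, Proc. Amer. Math. Soc. 135 (2007).
11. N. Harman and S. Hopkins, *Quantum integer-valued polynomials*, J. Algebraic Combin. 45 (2017).
12. E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
13. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
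14. D. Calaque, K. Ebrahimi-Fard and D. Manchon, *Two interacting Hopf algebras of trees*, Adv. in Appl. Math. 47 (2011).
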